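\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\em Proof.}}{\hspace*{\fill}$\Box$\vspace{2mm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Can a linear number of vertex locations be chosen\\ in general or in convex position?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the answer is negative in both cases. There is a planar graph with $n$ vertices that, with high probability, has no crossing-free straight-line drawing whose vertices include $\lceil n^{0.9861}\rceil$ given random points of a square. There is also a planar graph with $n$ vertices that has no such drawing whose vertices include $n^{1-\eps}$ or more equally spaced points of a circle or of a parabola, where $\eps>0$ is an absolute constant. For points in general or in convex position the previous upper bound was $2\lceil n/3\rceil+2$; sublinear bounds were known only for collinear points. Along the way, we construct a triangulation that cannot divide a smooth convex arc among its faces in certain prescribed proportions, even approximately.
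\end{abstract}

\section{Introduction and Overview}\label{se:introduction}

Every planar graph can be drawn with straight-line edges and without crossings, provided that we are free to decide where its vertices go. A basic theme of graph drawing is how much of this freedom can be given up. If $n$ locations in general position are prescribed for $n$ vertices, then every outerplanar graph can still be drawn~\cite{gmpp}, but deciding whether a given planar graph can be drawn on a given point set is NP-complete~\cite{cabello}. If there are more locations than vertices, one arrives at universal point sets. Gordon~\cite{gordon} recently constructed such sets with $n^{1+o(1)}$ points and exponentially stretched coordinates, whereas random sets need $\Omega(n^2)$ points~\cite{ccc}.

This paper is about the case of fewer locations than vertices, introduced by Angelini et al.~\cite{angelini} and by Di Giacomo, Liotta, and Mchedlidze~\cite{dlm}. A \emph{geometric point-subset embedding} of a graph $G$ on a point set $S$ is a crossing-free straight-line drawing of $G$ in which every point of $S$ is a vertex. The other vertices may be placed anywhere. Let $F(n)$ be the largest $k$ such that every $n$-vertex planar graph has such an embedding on every set of $k$ points in general position. Let $F_C(n)\ge F(n)$ be the same quantity for \emph{one-sided convex} sets, that is, sets in convex position whose leftmost and rightmost points are, after a rotation, consecutive on the convex hull. Di Giacomo et al.\ proved that $F(n)=\Omega(\sqrt{\log n})$ and $F_C(n)\geq \sqrt[3]{n}$. They asked to close the gap between these bounds and the upper bound $2\lceil n/3\rceil+2$ of~\cite{angelini}.

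The lower bounds have since been improved through the theory of free sets, which is surveyed in~\cite{survey}. Dujmovi\'c~\cite{utility}, building on~\cite{bose}, showed that any $\Omega(\sqrt n)$ locations can be prescribed. Dujmovi\'c et al.~\cite{free} showed that if a graph can be drawn with $k$ vertices on a line, then it can be drawn on any $k$ points. The bound rises to $\Omega(n^{0.8})$ for planar graphs of bounded degree~\cite{dm} and to $\Omega(n)$ for planar $3$-trees~\cite{dalozzo}.

In the other direction, Ravsky and Verbitsky~\cite{rv} observed that a line through a drawing of a triangulation traces a cycle in the dual graph; see also~\cite{ctu}. Let $\sigma$ be the shortness exponent of $3$-connected cubic planar graphs, which is at most $\log_{23}22<0.98583$~\cite{gw}. The observation implies that some planar graphs cannot be drawn with more than $n^{\sigma+o(1)}$ vertices on a line. This bounds neither $F(n)$ nor $F_C(n)$. It does not survive a perturbation of the points, because an affine map makes every point set almost collinear. To our knowledge, no sublinear upper bound was known for either function.

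We first show that general position can only gain very little over the collinear bound, and that typical point sets are already bad. The \emph{spread} of a point set is the ratio between its largest and smallest distances.

\begin{theorem}\label{th:general}
Fix $\tau$ with $\frac{1}{2-\sigma}<\tau<1$, for example $\tau=0.9861$, and fix $\gamma$ with $0<\gamma\le\frac12$. For all sufficiently large $n$ the following hold.
\begin{itemize}
\item[(a)] There is an $n$-vertex planar graph that, with probability $1-o(1)$, has no geometric point-subset embedding on a set of $\lceil n^{\tau}\rceil$ independent uniform points of the unit square.
\item[(b)] There is an $n$-vertex planar graph that has no geometric point-subset embedding on any set of $k\ge n^{1-\gamma/80}$ points with spread at most $k^{1-\gamma}$.
\end{itemize}
\end{theorem}

Convex position is more delicate. An edge can cross a convex curve twice, so the curve is not confined to a cycle of the dual graph and can branch out into the drawing. We prove that even this does not lead to a linear bound.

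\begin{theorem}\label{th:convex}
There is a constant $\eps>0$ such that, for all sufficiently large $n$, there is an $n$-vertex planar graph $G$ with the following property. Let $k\ge3$, and let $S$ be either the one-sided convex set $\{(i,i^2):1\le i\le k\}$ or the set of corners of a regular $k$-gon. Then every crossing-free straight-line drawing of $G$ has at most $\sqrt{k}\cdot n^{1/2-\eps}$ vertices on $S$. In particular, $G$ has no geometric point-subset embedding on $S$ if $k>n^{1-2\eps}$.
\end{theorem}

Both theorems allow every planar embedding of the graph, so they also hold when the embedding is prescribed, as it is in~\cite{dlm}. The constant $\eps$ comes from a compactness argument, and we give no numerical value for it.

\paragraph{Overview of the proof technique.}
The known ways of drawing a graph on arbitrary points move the remaining vertices very far away. Both proofs use the obstruction for lines to prevent this, and then exploit the fact that the vertices are close to the points.

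\begin{description}
\item[Step 1:] We take a triangulation $B$ whose dual has only short cycles. Every line meets a small fraction of its faces.
\item[Step 2:] We enclose the points, or a part of them, in a box. Only a few faces of $B$ meet the four sides of the box. Every other face that contains one of the enclosed points lies inside the box.
\item[Step 3:] Into each face of $B$ we insert a graph that makes poor use of the points whenever that face lies inside the box.
\end{description}

For Theorem~\ref{th:general}, the graph of Step 3 is a fan, whose vertices are forced to form a chain. For Theorem~\ref{th:convex}, it is a second copy of $B$ with an octahedron in each face. If a convex arc visits all faces of this copy, then it visits one of them twice. An octahedron in that face can then divide the arc in only one way, and we prescribe a different one. This causes a loss by a constant factor, and iterating the construction makes the loss polynomial.

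The use of the octahedron is inspired by Ringel's proof that its face areas cannot be prescribed~\cite{ringel}, extended to Eulerian triangulations by Kleist~\cite{kleist}. Those results concern area inside a fixed triangle. Lemma~\ref{le:loss} below, which may be useful elsewhere, concerns length along a curve and holds for every choice of the outer triangle.

Section~\ref{se:preliminaries} fixes the terminology and carries out Step 1. Theorem~\ref{th:general} is proved in Section~\ref{se:general} and Theorem~\ref{th:convex} in Section~\ref{se:convex}. Section~\ref{se:conclusions} lists what remains open.

\section{Preliminaries}\label{se:preliminaries}

From now on, a \emph{drawing} is a crossing-free straight-line drawing. The faces of a drawing are open regions. A \emph{triangulation} is a maximal planar graph with at least four vertices. It is $3$-connected, so its faces are bounded by the same $3$-cycles in all drawings, and only the choice of the unbounded face varies. A triangulation is \emph{rooted} if one face is designated as its \emph{root face}. The other faces are then called \emph{ordinary}. A drawing is \emph{upright} if the root face is the unbounded one.

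To \emph{insert} a rooted triangulation $H$ into a face $f$ of a triangulation $G$, we identify the boundary of the root face of $H$ with the boundary of $f$. The result is a triangulation. In each of its drawings, the face $f$ of the subdrawing of $G$ is subdivided into the ordinary faces of $H$. If $f$ is bounded, then the subdrawing of $H$ is upright. To insert a \emph{fan} with $N$ vertices into a face $abc$, we put $v_0=a$ and, for $i=1,\dots,N$, add a vertex $v_i$ in the face $v_{i-1}bc$ and join it to the three corners of that face.

The duals of triangulations are exactly the $3$-connected cubic planar graphs. We write $\ell(B)$ for the length of a longest cycle in the dual of a triangulation $B$. The \emph{shortness exponent} $\sigma$ is the lower limit of $\log \ell(B)/\log m$ as the number $m$ of faces of $B$ tends to infinity. Gr\"unbaum and Walther~\cite{gw} proved that $\sigma\le\log_{23}22$. The next two lemmas are known~\cite{gw,rv}, and we include their short proofs.

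\begin{lemma}\label{le:line}
In every drawing of a triangulation $B$, every line meets at most $\ell(B)$ faces.
\end{lemma}
\begin{proof}
After a small translation, the line avoids all vertices and still meets all the faces that it met before. It starts and ends in the unbounded face and crosses each edge at most once. Hence it stays in one face or traces a closed trail of the dual. A closed trail in a cubic graph is a cycle.
\end{proof}

\begin{lemma}\label{le:base}
For every $\rho>\sigma$ there is a constant $\lambda$ such that, for every $x\ge1$, some rooted triangulation $B$ with $m$ ordinary faces satisfies $x\le m\le\lambda x$ and $\ell(B)\le m^{\rho}$.
\end{lemma}
\begin{proof}
Choose a rooted triangulation $B_1$ whose number $\lambda$ of ordinary faces satisfies $\ell(B_1)\le\lambda^\rho$. Obtain $B_{j+1}$ by inserting $B_j$ into every ordinary face of $B_1$. Then $B_j$ has $\lambda^j$ ordinary faces.

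A dual cycle of $B_{j+1}$ crosses the boundary of each face of $B_1$ either twice or not at all. Thus it either stays in one copy of $B_j$, or it passes once through each of at most $\ell(B_1)$ faces of $B_1$. In the second case, its part inside a copy of $B_j$ closes up to a dual cycle of $B_j$ through the root face of that copy. Hence $\ell(B_{j+1})\le\ell(B_1)\ell(B_j)$, and so $\ell(B_j)\le\lambda^{j\rho}$.
\end{proof}

\section{Point Sets in General Position}\label{se:general}

The proof of Theorem~\ref{th:general} has two ingredients: (i) a bound on the size of a set $S$ on which a certain graph can be drawn, in terms of the chains of $S$ (Section~\ref{ss:counting}); and (ii) the fact that random sets and sets of small spread have only short chains (Section~\ref{ss:chains}).

\subsection{Counting Tools}\label{ss:counting}

Let $S$ be a finite set contained in an open square $Q$. A triangle $abc$ is \emph{chained} if \emph{all} points of $S$ in its interior can be listed as $s_1,\dots,s_t$ so that each $s_{i+1}$ lies in the interior of the triangle $s_ibc$. Let $t(S,Q)$ be the largest number of points of $S$ in the interior of a chained triangle contained in the closure of $Q$.

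Let $B$ be a rooted triangulation with $m$ ordinary faces. It has $(m+5)/2\le m+1$ vertices. For $n>m$, let $G(B,n)$ be an $n$-vertex triangulation obtained by inserting a fan with at most $\lceil n/m\rceil$ vertices into each ordinary face of $B$.

\begin{lemma}\label{le:count}
If $G(B,n)$ has a geometric point-subset embedding on $S\subset Q$, then
\[
|S|\;\le\; m+1+m\cdot t(S,Q)+4\,\ell(B)\lceil n/m\rceil .
\]
\end{lemma}
\begin{proof}
Consider the subdrawing of $B$. At most $m+1$ points of $S$ are vertices of $B$. Each of the others is a fan vertex and lies in an ordinary face of $B$.

By Lemma~\ref{le:line}, at most $4\ell(B)$ faces of $B$ meet the boundary of $Q$, and each of them contains at most $\lceil n/m\rceil$ vertices. Any other face that contains a point of $S$ lies in $Q$, and hence it is a bounded triangle $abc$. In this face, each fan vertex $v_j$ lies in the interior of $v_ibc$ for all $i<j$. Since every point of $S$ in the face is a fan vertex, the triangle is chained. It therefore contains at most $t(S,Q)$ points of $S$.
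\end{proof}

\subsection{Short Chains}\label{ss:chains}

We use the $\eps$-net theorem of Haussler and Welzl~\cite{hw} in the following form. There is a constant $c_0$ such that, with probability at least $1-1/k$, a set of $k$ independent uniform points of the unit square meets the interior of every triangle that is contained in the square and has area at least $c_0\ln k/k$.

\begin{lemma}\label{le:random}
Let $S$ consist of $k$ independent uniform points of the open unit square $Q$. Then $t(S,Q)=O(\log k)$ with probability at least $1-2/k$.
\end{lemma}
\begin{proof}
Let $abc$ be a chained triangle in the closure of $Q$, and use barycentric coordinates $(x_a,x_b,x_c)$. If $s'$ is interior to $sbc$, then both $x_b/x_a$ and $x_c/x_a$ are larger at $s'$ than at $s$. Hence $S$ cannot meet both of the open triangles $\{0<x_c<x_a<x_b\}$ and $\{0<x_b<x_a<x_c\}$. Each of them has one sixth of the area of $abc$. So, with probability at least $1-1/k$, every chained triangle in the closure of $Q$ has area at most $A=6c_0\ln k/k$.

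Suppose that a triangle of area at most $A$ contains $t\ge3$ points of $S$. Among them, choose three that span the largest area; almost surely they are not collinear. All $t$ points lie in the triangle that has these three points as the midpoints of its sides, and this triangle has area at most $4A$. Let $j=\lceil\max\{8eAk,\,4\log_2k\}\rceil=O(\log k)$. For a fixed triple of sample points, the probability that the triangle obtained in this way has area at most $4A$ and contains $j$ further sample points is at most
\[
\binom kj(4A)^j\le(4eAk/j)^j\le2^{-j}\le k^{-4}.
\]
There are fewer than $k^3$ triples. So, with probability at least $1-1/k$, every triangle of area at most $A$ contains fewer than $j+3$ points of $S$.
\end{proof}

\begin{lemma}\label{le:spread}
If $S$ has spread $D$, then $t(S,Q)=O(D\log 2D)$ for some open square $Q\supset S$.
\end{lemma}
\begin{proof}
Scale $S$ so that its smallest distance is $1$, and take a square $Q\supset S$ of side $2D$. Let $s_1,\dots,s_t$ be the points in a chained triangle $abc$ contained in the closure of $Q$. This triangle has diameter at most $3D$. Let $h_i$ be the distance from $s_i$ to the line $bc$, so that $3D\ge h_1>\dots>h_t>0$. We have $s_{i+1}=\nu s_i+(1-\nu)x$, where $\nu=h_{i+1}/h_i$ and $x$ is a point of the segment $bc$. Therefore
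\[
1\le|s_{i+1}-s_i|\le 3D(1-\nu)\le 3D\ln(h_i/h_{i+1}).
\]
Summing these inequalities shows that at most $1+3D\ln(3D)$ points have $h_i\ge1$. The others lie in a $1\times3D$ rectangle, so there are $O(D)$ of them.
\end{proof}

\subsection{Combining the Tools}

\paragraph{Proof of Theorem~\ref{th:general}.}
For (a), choose $\rho$ with $\sigma<\rho<1$ and $\frac1{2-\rho}<\tau$. Lemma~\ref{le:base} gives $B$ with $m=\Theta(n^{1/(2-\rho)})$ ordinary faces and $\ell(B)\le m^\rho$. Then $\ell(B)\lceil n/m\rceil=O(n\,m^{\rho-1})=O(n^{1/(2-\rho)})$. By Lemma~\ref{le:random}, with probability $1-o(1)$ the bound of Lemma~\ref{le:count} is $O(n^{1/(2-\rho)}\log n)$. This is smaller than $n^\tau$ for large $n$, so $G(B,n)$ is the required graph. The value $\tau=0.9861$ is allowed because $1/(2-\log_{23}22)<0.98603$.

For (b), we may assume $k\le n$. Apply Lemma~\ref{le:base} with $\rho=0.986$ to get $B$ with $m=\Theta(n^{0.9\gamma})$. Since $k\ge n^{0.99}$, Lemma~\ref{le:spread} gives
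\[
m+1+m\cdot t(S,Q)=O(n^{0.9\gamma}k^{1-\gamma}\log n)=O(k\,n^{-0.09\gamma}\log n)=o(k).
\]
Moreover, $\ell(B)\lceil n/m\rceil=O(n^{1-0.0126\gamma})=o(k)$,since $1/80=0.0125$. By Lemma~\ref{le:count}, $G(B,n)$ has no geometric point-subset embedding on $S$ for large $n$. \hspace*{\fill}$\Box$

\medskip
Random points are almost surely in general position, which gives the following.

\begin{corollary}\label{co:general}
$F(n)\le n^{1/(2-\sigma)+o(1)}$. In particular, $F(n)=O(n^{0.9861})$.
\end{corollary}

The exponent exceeds the exponent $\sigma$ of the collinear bound by only $(1-\sigma)^2/(2-\sigma)$.

\section{One-sided Convex Point Sets}\label{se:convex}

A convex point set has linear spread at best, and it can contain long chains, so fans alone no longer suffice. To prove Theorem~\ref{th:convex}, we replace the points by the curve on which they lie and study how a drawing divides this curve among its faces.

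\subsection{Measuring Tools}\label{ss:measuring}

A \emph{tame arc} $\Gamma$ is the graph of a differentiable function $\varphi$ on a compact interval such that, for some $\kappa>0$ and all $x<x'$ in the interval,
\[
\kappa\,(x'-x)\;\le\;\varphi'(x')-\varphi'(x)\;\le\;2\kappa\,(x'-x).
\]
The \emph{mass} $\mu(X)$ of a region $X$ is the Lebesgue measure of the set of abscissae of $\Gamma\cap X$. A line meets $\Gamma$ in at most two points, so it has mass zero.

The arc is \emph{normalized} if the interval is $[0,1]$, $\kappa=1$, and $\varphi(0)=\varphi'(0)=0$. Every subarc of a tame arc, say over $[x_0,x_0+s]$, becomes normalized under the affine map
\[
(x,y)\mapsto\left(\frac{x-x_0}{s},\ \frac{y-\varphi(x_0)-\varphi'(x_0)(x-x_0)}{\kappa s^2}\right).
\]
This map preserves drawings and divides all masses by $s$. By the Arzel\`a--Ascoli theorem, the set of normalized arcs is compact under uniform convergence of $\varphi$ and $\varphi'$. All of them lie in the \emph{box} $R=[0,1]\times[-1,2]$.

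Until Section~\ref{ss:together}, all arcs are normalized and all triangles lie in $R$. We extend $\varphi$ to a continuously differentiable function on $\mathbb R$ with $\varphi''=1$ outside $[0,1]$, and we put $K=\{(x,y):y\ge\varphi(x)\}$. The set $K$ is closed and strictly convex, and $\partial K\cap R=\Gamma$. We will use two facts.

\begin{itemize}
\item[(M1)] The mass of a triangle, degenerate or not, is a continuous function of $\Gamma$ and of the three corners. This follows from dominated convergence, because the boundary of a triangle has mass zero.
\item[(M2)] A non-degenerate triangle has positive mass if and only if $\partial K$ meets its interior. Hence a closed non-degenerate triangle of mass zero is either contained in $K$ or disjoint from $\inter K$.
\end{itemize}

A non-degenerate triangle $uvz$ is \emph{pierced at $v$} if $u,v\notin K$ and both sides $vu$ and $vz$ meet $\inter K$. This condition is preserved by small changes of $\Gamma$ and of the corners. A point of $\Gamma$ is a \emph{front point} if $v$ lies strictly below the tangent at that point, and a \emph{back point} if $v$ lies strictly above it. Let $\mu^+(uvz)$ and $\mu^-(uvz)$ be the masses of the front points and of the back points in the triangle.

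\begin{lemma}\label{le:front}
The quantities $\mu^+(uvz)$ and $\mu^-(uvz)$ are continuous in $\Gamma,u,v,z$, and their sum is $\mu(uvz)$. If $uvz$ is pierced at $v$, then both are positive.
\end{lemma}
\begin{proof}
By strict convexity, at most two tangents of $\Gamma$ pass through $v$. This gives the sum and, by dominated convergence, the continuity. If the triangle is pierced at $v$, then $\Gamma$ crosses the side $uv$ transversally at two of its interior points. The crossing nearer to $v$ is a front point and the other is a back point. Near each crossing, a subarc made of points of the same kind lies in the triangle.
\end{proof}

A \emph{limit drawing} of a rooted triangulation is a placement of its vertices that is a limit of upright drawings contained in $R$. The limit drawings form a compact set. In a limit drawing, the ordinary faces are triangles, possibly degenerate, that have disjoint interiors and whose closures cover the outer triangle.

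\begin{lemma}\label{le:limit}
A limit drawing in which no ordinary face is degenerate is an upright drawing.
\end{lemma}
\begin{proof}
In an upright drawing, a segment from a vertex $v$ to a point of an edge not incident to $v$ must reach the side opposite to $v$ in some ordinary face at $v$. Its length is therefore at least the smallest altitude of an ordinary face. These altitudes have positive limits, so in the limit no vertex lies on a non-incident edge. A proper crossing of two edges cannot occur in the limit either, because it would survive small perturbations.
\end{proof}

\subsection{A Face That Is Visited Twice}\label{ss:twice}

For the rest of the paper we fix a rooted triangulation $B$ with $m$ ordinary faces and $\ell(B)\le m/40$. It exists by Lemma~\ref{le:base}.

\begin{lemma}\label{le:pierced}
Consider an upright drawing of $B$ in $R$ in which every ordinary face has positive mass. Then some ordinary face is pierced at one of its corners.
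\end{lemma}
\begin{proof}
Call an edge a \emph{secant} if it meets $\inter K$ and both of its endpoints lie outside $K$. Call an edge \emph{inner} if it is not on the root face. We first show that some inner edge is a secant.

Suppose not. Move each vertex that lies on $\partial K$ slightly upwards, into $\inter K$. We still have an upright drawing, $\partial K$ still meets the interior of every ordinary face, and no secant has been created. Now $\partial K$ avoids all vertices. It crosses each inner edge at most once, where a tangency is not counted as a crossing.

The curve $\partial K$ crosses the three outer edges at most six times in total. These crossings cut it into pieces, at most three of which lie inside the outer triangle. Consider such a piece. If it enters and leaves through different outer edges, then it traces a closed trail of the dual through the root face. If it enters and leaves through the same outer edge, then it either stays in one ordinary face or traces a closed trail of the dual that avoids the root face. In every case it visits at most $\ell(B)$ faces. Hence $m\le3\ell(B)$, a contradiction.

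Return to the original drawing, and let $uv$ be an inner secant. It is not vertical, because $K$ is closed under upward translations. Let $uvz$ be the ordinary face above it. The upward ray from a point of $uv\cap\inter K$ stays in $\inter K$ and leaves this face through $uz$ or $vz$. After exchanging the names of $u$ and $v$ if necessary, the face is pierced at $v$.
\end{proof}

\subsection{Unbalanced Octahedra}\label{ss:octahedra}

Consider the rooted octahedron with root face $uvz$ and further vertices $p,q,r$. Its ordinary faces are
\begin{itemize}
\item the three \emph{side faces} $uvp$, $uzq$, and $vzr$;
\item the three \emph{corner faces} $upq$, $vpr$, and $zqr$;
\item the \emph{central face} $pqr$.
\end{itemize}
The next lemma says that, in a pierced triangle, the share of one corner face cannot be chosen.

\begin{lemma}\label{le:octahedron}
Consider a limit drawing of the octahedron in which $uvz$ is pierced at $v$. Suppose that the three corner faces have positive mass and the other four ordinary faces have mass zero. Then $\mu(vpr)=\mu^+(uvz)$.
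\end{lemma}
\begin{proof}
The corner faces are non-degenerate, since they have positive mass. The edge $uv$ contains points of $\inter K$ and points outside $K$. By (M2), the side face $uvp$ is degenerate, so $p$ lies on the segment $uv$. In the same way $r$ lies on the segment $vz$. Neither $p$ nor $r$ is a corner of $uvz$, because no corner face is degenerate. Thus the line $pr$ meets the closed triangle $uvz$ exactly in the segment $pr$.

Let $C$ be the intersection of $\inter K$ with the interior of $uvz$. The set $C$ is convex, and it meets the interiors of all three corner faces. Consequently,
\begin{equation}\label{eq:boundary}
\text{$C$ meets the boundary of each corner face.}
\end{equation}
The edges $up$, $vp$, $vr$, and $zr$ miss $C$, as they lie on the boundary of $uvz$. The edges $uq$ and $zq$ also miss $C$. Indeed, if the side face $uzq$ is degenerate, then they lie on the side $uz$. If it is not, then it is disjoint from $\inter K$ by (M2), because $u\notin K$. So~\eqref{eq:boundary} implies that each of the three edges $pq$, $qr$, and $pr$ meets $C$.

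Suppose that the central face is degenerate. Then $q$ lies on the segment $pr$, and it differs from $p$ and $r$ because the corner faces are non-degenerate. Both $pq$ and $qr$ meet the convex set $C$, so $q\in C$. This contradicts the fact that $uq$ misses $C$. Hence the central face is non-degenerate. It has mass zero and meets $\inter K$, so by (M2) it is contained in $K$. In particular, the segment $pr$ lies in $K$.

Now let $x$ be a point of $\Gamma$ in the interior of $uvz$ and not on $pr$. The ray from $v$ through $x$ meets the segment $pr$ in a point $y\in K$. If $x$ is a front point, then the part of the ray before $x$ is strictly below the tangent at $x$, and hence outside $K$. So $y$ comes after $x$, and $x$ lies in $vpr$. If $x$ is a back point, then the part of the ray after $x$ is outside $K$. So $y$ comes before $x$, and $x$ does not lie in $vpr$.
\end{proof}

Let $A$ be the rooted triangulation obtained by inserting an octahedron into every ordinary face of $B$. For $0<\eta\le\frac13$, define weights $w_\eta$ on the ordinary faces of $A$ as follows. In each octahedron, one corner face, chosen once and for all, has weight $(1-2\eta)/m$. The other two corner faces have weight $\eta/m$, and the remaining faces have weight $0$. The weights sum to $1$.

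\begin{lemma}\label{le:unbalanced}
There is an $\eta>0$ with the following property. There is no normalized arc, limit drawing of $A$, and number $M\ge1/m$ such that $\mu(f)=w_\eta(f)M$ for all ordinary faces $f$ of $A$.
\end{lemma}
\begin{proof}
Otherwise there are numbers $\eta_j\to0$ with corresponding arcs $\Gamma_j$, limit drawings $\mathcal D_j$, and numbers $M_j\in[1/m,1]$. By compactness, we may assume that $\Gamma_j\to\Gamma$ and $\mathcal D_j\to\mathcal D$.

In $\mathcal D_j$, every ordinary face of $B$ has mass $M_j/m\ge1/m^2$. By (M1), the bound $1/m^2$ also holds in $\mathcal D$, so these faces are non-degenerate there. By Lemma~\ref{le:limit}, the restriction of $\mathcal D$ to $B$ is an upright drawing. By Lemma~\ref{le:pierced}, it has an ordinary face $uvz$ that is pierced at $v$. By Lemma~\ref{le:front}, there is a constant $c>0$ such that, for all large $j$, the same face is pierced at $v$ in $\mathcal D_j$ and satisfies $\mu^+(uvz)\ge c$ and $\mu^-(uvz)\ge c$ there.

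Apply Lemma~\ref{le:octahedron} to the octahedron in this face of $\mathcal D_j$. The corner face at $v$ has mass at least $c$, and the other two corner faces together have mass at least $c$. But either the corner face at $v$ has weight $\eta_j/m$, or both of the others do. Hence $c\le2\eta_j$ for all large $j$, which is absurd.
\end{proof}

\subsection{From a Constant Loss to a Polynomial Loss}\label{ss:together}

Fix $\eta$ as in Lemma~\ref{le:unbalanced}. Let $H$ be the rooted triangulation obtained by inserting $A$ into every ordinary face of a new copy $B'$ of $B$. Give each ordinary face $f$ of $H$ the weight $w(f)=w_\eta(f)/m$, so that the weights again sum to $1$. Let $h$ be the number of ordinary faces of $H$. The purpose of $B'$ is to remove all the assumptions that we have made on the arc and on the drawing.

\begin{lemma}\label{le:loss}
There is a constant $\theta$ with $0<\theta<1$ such that, for every tame arc and every drawing of $H$, upright or not,
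\[
\sum_f\sqrt{w(f)\,\mu(f)}\;\le\;\theta\,\Bigl(\sum_f\mu(f)\Bigr)^{1/2},
\]
where $f$ ranges over the ordinary faces of $H$.
\end{lemma}
\begin{proof}
Write $t=\sum_f\mu(f)$. If the lemma fails, then there is a sequence of tame arcs and drawings, each with $t>0$, along which
\[
\sum_f\Bigl(\sqrt{w(f)}-\sqrt{\mu(f)/t}\Bigr)^2=2-2\sum_f\sqrt{w(f)\mu(f)/t}
\]
tends to $0$. Thus $\mu(f)/t\to w(f)$ for every ordinary face $f$.

Consider one member of the sequence. The arc meets the boundary of the root face in at most six points, which cut it into at most seven pieces. So some subarc $I$ of mass at least $t/7$ avoids the root face. Apply the affine map that normalizes $I$. Afterwards $I$ has mass $1$, it is the whole part of the arc in the box $R$, and $1\le t\le7$.

For late members of the sequence, every ordinary face of $B'$ has mass at most $8/m$. By Lemma~\ref{le:line}, at most $4\ell(B)\le m/10$ faces of $B'$ meet the four lines that bound $R$. The ordinary ones among them have total mass at most $4/5$. Hence some ordinary face $T$ of $B'$ meets $I$ and misses all four lines. Being connected, $T$ lies in $R$. So the copy of $A$ in $T$ is drawn upright in $R$, and all the mass of its ordinary faces comes from $I$.

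Pass to a subsequence in which $T$ is always the same face of $B'$, and in which the normalized arcs $I$, the drawings of this copy of $A$, and the numbers $t$ all converge. Let $t^*\ge1$ be the limit of $t$. By (M1), we obtain a normalized arc and a limit drawing of $A$ in which every ordinary face $f$ has mass $w_\eta(f)\,t^*/m$. This contradicts Lemma~\ref{le:unbalanced}.
\end{proof}

\begin{theorem}\label{th:arc}
There are constants $c_1,\eps_0>0$ such that, for all sufficiently large $n$, some $n$-vertex triangulation $G$ has the following property. Let $\Gamma$ be a tame arc over an interval of length $1$, and let $S$ be a set of points of $\Gamma$ whose abscissae differ pairwise by at least $1/k$. Then every drawing of $G$ has at most $c_1\bigl(\sqrt n+\sqrt k\,n^{1/2-\eps_0}\bigr)$ vertices on $S$.
\end{theorem}
\begin{proof}
Put $H_1=H$, and obtain $H_{d+1}$ by inserting $H$ into every ordinary face of $H_d$. If $f$ is an ordinary face of $H_d$ and $g$ is an ordinary face of $H$, then the copy of $g$ in $f$ receives the weight $w(f)w(g)$. Thus $H_d$ has $h^d$ ordinary faces, their weights sum to $1$, and $H_d$ has at most $h^d+1$ vertices. Apply Lemma~\ref{le:loss} to each inserted copy of $H$. By induction on $d$, every drawing of $H_d$ satisfies
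\begin{equation}\label{eq:decay}
\sum_f\sqrt{w(f)\mu(f)}\le\theta^d\sqrt{\mu(\Gamma)}=\theta^d,
\end{equation}
where the sum is over the ordinary faces of $H_d$.

Let $d$ be the largest integer with $h^d\le\sqrt n$. Then $\theta^d\le\theta^{-1}n^{-\eps_0}$, where $\eps_0=\log(1/\theta)/(2\log h)$. Obtain $G$ from $H_d$ by inserting a fan with at most $\lceil n\,w(f)\rceil$ vertices into each ordinary face $f$, so that there are exactly $n$ vertices in total.

Take any drawing of $G$ and consider the subdrawing of $H_d$. Its root face contains no vertex of $G$. An ordinary face $f$ contains at most $n\,w(f)+1$ vertices. It meets $\Gamma$ in at most seven subarcs, so it contains at most $k\mu(f)+7$ points of $S$. The number of vertices that lie in $f$ and on $S$ is therefore at most
\[
\min\{n\,w(f),\,k\mu(f)\}+7\;\le\;\sqrt{nk}\,\sqrt{w(f)\mu(f)}+7 .
\]
Sum over $f$ using~\eqref{eq:decay}, and add the vertices of $H_d$. We find that at most $\sqrt{nk}\,\theta^d+8h^d+1$ vertices lie on $S$, as required.
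\end{proof}

\paragraph{Proof of Theorem~\ref{th:convex}.}
Let $G$ be the triangulation of Theorem~\ref{th:arc}. After the abscissae are divided by $k-1$, the set $\{(i,i^2):1\le i\le k\}$ satisfies the hypothesis of that theorem.

For the regular $k$-gon, scale its circumcircle to the unit circle and cut it into twelve arcs of $30$ degrees. Each of them can be rotated onto the graph of $-\sqrt{1-x^2}$ over $[0,\frac12]$. This graph is tame, because the second derivative lies between $1$ and $(4/3)^{3/2}<2$. The abscissae of the corners on it differ by at least $(2\pi/k)\cos30^\circ>1/k$. After the abscissae are doubled, Theorem~\ref{th:arc} applies to each of the twelve arcs.

In both cases, every drawing of $G$ has at most $12c_1(\sqrt n+\sqrt k\,n^{1/2-\eps_0})$ vertices on $S$. Put $\eps=\frac12\min\{\eps_0,\frac14\}$. If $k>\sqrt n$, then $\sqrt n\le\sqrt k\,n^{1/4}$, so this number is at most $24c_1\sqrt k\,n^{1/2-2\eps}$. For large $n$ this is at most $\sqrt k\,n^{1/2-\eps}$. If $k\le\sqrt n$, then the trivial bound $k\le\sqrt k\,n^{1/4}$ suffices. Finally, a geometric point-subset embedding has $k$ vertices on $S$, which forces $k\le n^{1-2\eps}$. \hspace*{\fill}$\Box$

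\begin{corollary}\label{co:convex}
$F_C(n)\le n^{1-2\eps}$ for all sufficiently large $n$.
\end{corollary}

Theorem~\ref{th:convex} also applies to the \emph{allocation problem}~\cite{rv}. There one is given $n$ points, is allowed to leave some of them unused, and wants to place as many vertices as possible on the others. Let $\mathit{fit}^C(G)$ be the number of vertices of an $n$-vertex planar graph $G$ that can be so placed on every one-sided convex set of $n$ points. Di Giacomo et al.~\cite{dlm} proved that $\mathit{fit}^C(G)\ge\sqrt[3]n$. Taking $k=n$ in Theorem~\ref{th:convex} gives a sublinear upper bound.

\begin{corollary}\label{co:fit}
For all sufficiently large $n$, some $n$-vertex planar graph $G$ has $\mathit{fit}^C(G)\le n^{1-\eps}$.
\end{corollary}

\section{Conclusions and Open Problems}\label{se:conclusions}

The number of vertex locations that can be chosen arbitrarily is smaller than $n$ by a polynomial factor. This remains true when the locations must be in general position, and even when they must be in one-sided convex position. The point sets that show it are ordinary ones: random points, sets of small spread, regular polygons, and the integer points of a parabola.

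We have not determined the exponents of $F(n)$ and $F_C(n)$, and we have not improved the lower bounds. It would be interesting to know whether the exponent $1/(2-\sigma)$ of Corollary~\ref{co:general} can be replaced by $\sigma$, and whether $F_C(n)$ exceeds $F(n)$ by a polynomial factor. A quantitative version of Lemma~\ref{le:unbalanced} would give an explicit value of $\eps$.

Our convex bound needs the curvature to vary by a bounded factor. This is what makes the normalized arcs a compact family of strictly convex curves. The argument therefore says nothing about exponentially stretched sets such as those of~\cite{gordon}. We leave open whether such stretching is necessary: if a set of points with integer coordinates bounded by $n^c$ supports a geometric point-subset embedding of every $n$-vertex planar graph, must it have size $O(n^{1-\delta})$ for some $\delta=\delta(c)>0$?

\end{document}
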